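\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\du}{\dot{\mathbf{u}}}
\newcommand{\ps}{\boldsymbol{\psi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of global existence and of the incompressible limit for the compressible Navier--Stokes equations in the half-plane with large bulk viscosity}
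\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wu and Zhong showed that the isentropic compressible Navier--Stokes equations in the half-plane, with a slip boundary condition, have global weak solutions for large data with vacuum once the bulk viscosity $\lambda$ is large. They also identified the limit $\lambda\to\infty$. We give a short, self-contained proof of both results. The \textit{a priori} estimates come from two exact identities and a single time weight. They need no space-time estimate of the pressure, no Helmholtz decomposition, no Desjardins inequality and no Hardy space theory. The proof also lowers the threshold for $\lambda$ from a triple exponential to a single exponential of the initial energy, times a power of the $H^1$ size of the data.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

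Let $\Omega=\R^2_+=\{x_2>0\}$ and $\Gamma=\partial\Omega$. We consider the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\divv(\rho\uu)=0,\\
(\rho\uu)_t+\divv(\rho\uu\otimes\uu)-\mu\Delta\uu-(\mu+\lambda)\nabla\divv\uu+\nabla P=0
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $\uu=(u^1,u^2)$ of a gas filling $\Omega$. Here $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, the shear viscosity $\mu>0$ is fixed, and the bulk viscosity $\lambda$ is large. We impose the Navier condition
\begin{equation}\label{bc}
u^2=0,\qquad \partial_2u^1=u^1\qquad\text{on }\Gamma,
\end{equation}
and prescribe data
\begin{equation}\label{ic}
(\rho,\uu)|_{t=0}=(\rho_0,\uu_0)
\end{equation}
of finite energy relative to a constant state $(\trho,\mathbf 0)$ with $\trho>0$:
\[
C_0\triangleq\int_\Omega\Big(\frac12\rho_0|\uu_0|^2+G(\rho_0)\Big)\dd\xx<\infty,\qquad
G(\rho)\triangleq\rho\int_{\trho}^\rho\frac{P(s)-P(\trho)}{s^2}\dd s.
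\]

Finite energy weak solutions of \eqref{ns} go back to Lions \cite{Li}. Hoff \cite{H95,H05} constructed more regular solutions with bounded density, in the whole space and in a half-space, for data of small energy. His estimates on the effective viscous flux and on the material derivative of the velocity underlie everything below. In two dimensions, Danchin and Mucha \cite{DM17,DM23} found that a large bulk viscosity can replace smallness of the data. Their result with vacuum, on the torus, uses the logarithmic interpolation inequality of Desjardins \cite{De}. Liao and Zodji \cite{LZ} treated the whole plane by means of the Hardy space estimate of \cite{CLMS}. Lei and Xiong \cite{LX1,LX2} then removed a restriction on $\divv\uu_0$ by using time weights.

For \eqref{ns}--\eqref{ic}, global existence and the incompressible limit are due to Wang, Wu and Zhong \cite{WWZ}. They run a bootstrap on the density and on a space-time $L^4$ norm of the pressure, extend Desjardins' inequality to $\Omega$, and estimate the material derivative through a Helmholtz decomposition. Lei and Liang \cite{LL} gave a second proof, which allows arbitrary $\divv\uu_0$. They also treat vacuum at infinity, which we do not consider. They transfer the Hardy space estimate to $\Omega$ by reflection, estimate the initial layer, handle large times in the framework of \cite{LZ,LX2}, and conclude with Zlotnik's lemma \cite{Zl}. Their work is the closest to ours. The purpose of this paper is to give a simpler proof of the theorems of \cite{WWZ}.

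\subsection{Main results}

We write $\int f=\int_\Omega f\dd\xx$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$, and we sum over repeated indices. Put
\[
V\triangleq\{\vv\in H^1(\Omega;\R^2):v^2=0\text{ on }\Gamma\},\qquad \nabla^\perp\triangleq(-\partial_2,\partial_1),\qquad \vv^\perp\triangleq(-v^2,v^1),\qquad \sigma\triangleq\min\{1,t\}.
\]
Let $\mathcal P$ be the Helmholtz projection onto divergence-free fields tangent to $\Gamma$, and let $\dot f=f_t+\uu\cdot\nabla f$. We use throughout
\[
\nu\triangleq2\mu+\lambda,\quad d\triangleq\divv\uu,\quad \omega\triangleq\curl\uu=\partial_1u^2-\partial_2u^1,\quad p\triangleq P(\rho)-P(\trho),\quad F\triangleq\nu d-p.
\]

\begin{definition}\label{d1}
A weak solution of \eqref{ns}--\eqref{ic} is a pair $(\rho,\uu)$ satisfying \eqref{ic}, with $\rho-\trho\in C([0,\infty);H^{-1})$, $\rho\uu\in C([0,\infty);V^*)$ and $\nabla\uu\in L^2(\Omega\times(0,\infty))$, such that
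\begin{align}
\int\rho\phi\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\rho(\phi_t+\uu\cdot\nabla\phi),\label{w1}\\
\int\rho\uu\cdot\ps\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\Big(\rho\uu\cdot(\ps_t+\uu\cdot\nabla\ps)-\mu\partial_i\uu\cdot\partial_i\ps+\big(P-(\mu+\lambda)d\big)\divv\ps\Big)-\mu\int_{t_1}^{t_2}\!\!\int_\Gamma\uu\cdot\ps\label{w2}
\end{align}
for all $0\le t_1\le t_2$ and all compactly supported $\phi,\ps\in C^1(\overline\Omega\times[t_1,t_2])$ with $\psi^2=0$ on $\Gamma$.
\end{definition}

The hypotheses on the data are those of \cite{WWZ}:
\begin{gather}
0\le\rho_0\le\hrho,\qquad \uu_0\in V,\qquad C_0<\infty,\label{h1}\\
C_0+\mu\|\nabla\uu_0\|_2^2+(\mu+\lambda)\|\divv\uu_0\|_2^2\le M.\label{h2}
\end{gather}
For $0\le\rho\le2\hrho$, the quantities $G(\rho)$, $p^2$ and $(\rho-\trho)^2$ are comparable. In particular $\rho_0-\trho\in L^2$, and so $\trho\le\hrho$.

\begin{theorem}\label{t1}
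There is a constant $D>0$, depending only on $\trho,\hrho,a,\gamma,\mu$, with the following property. If \eqref{h1} and \eqref{h2} hold and
\begin{equation}\label{lam}
\lambda\ge e^{D(1+C_0)}(1+M)^{1/5},
\end{equation}
then \eqref{ns}--\eqref{ic} has a global weak solution such that
\begin{equation}\label{reg}
\begin{cases}
0\le\rho\le2\hrho\ \text{ a.e. in }\Omega\times[0,\infty),\\
(\rho-\trho,\sqrt\rho\,\uu)\in C([0,\infty);L^2),\quad \uu\in L^\infty(0,\infty;H^1),\\
(\nabla^2\mathcal P\uu,\nabla F,\sqrt\rho\,\du)\in L^2(\Omega\times(0,\infty)),\\
\sigma^{1/2}\sqrt\rho\,\du\in L^\infty(0,\infty;L^2),\quad \sigma^{1/2}\nabla\du\in L^2(\Omega\times(0,\infty)).
\end{cases}
\end{equation}
\end{theorem}

For fixed data the left side of \eqref{h2} is $O(\lambda)$. Hence Theorem \ref{t1} applies to any data satisfying \eqref{h1}, for all large $\lambda$.

\begin{theorem}\label{t2}
Fix data satisfying \eqref{h1}, and let $(\rho^\lambda,\uu^\lambda)$ be the solutions constructed in Theorem \ref{t1}. Every sequence of values $\lambda\to\infty$ has a subsequence along which
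\begin{gather*}
\|\rho^\lambda(t)-\varrho(t)\|_2\to0\quad\text{for every }t\ge0,\\
\uu^\lambda\to\vv\quad\text{uniformly on compact subsets of }\overline\Omega\times(0,\infty),
\end{gather*}
where $(\varrho,\vv)$ solves the inhomogeneous incompressible Navier--Stokes equations in the following sense.
\end{theorem}

\begin{definition}\label{d2}
A weak solution of the inhomogeneous incompressible Navier--Stokes equations is a pair $(\varrho,\vv)$ with $\divv\vv=0$ and
\begin{gather*}
\varrho\in L^\infty(\Omega\times(0,\infty)),\quad \varrho-\trho\in C([0,\infty);L^2),\quad \sqrt\varrho\,\vv\in L^\infty(0,\infty;L^2),\\
\nabla\vv\in L^2(\Omega\times(0,\infty)),\quad \vv\in L^2(0,T;V)\ \text{ for all }T>0,
\end{gather*}
which satisfies \eqref{w1}, and satisfies \eqref{w2} whenever $\divv\ps=0$, with $(\varrho,\varrho\vv)|_{t=0}=(\rho_0,\rho_0\uu_0)$.
\end{definition}

\begin{remark}
Theorem 1.1 of \cite{WWZ} asserts \eqref{reg} when $\lambda\ge\exp\{(2+M)^{\kappa}\}$, where $\kappa=e^{D(1+C_0)^5}$. Since $(2+M)^\kappa\ge\kappa(1+M)$, that condition implies \eqref{lam}.
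\end{remark}

\begin{remark}
The condition of \cite{WWZ} also gives $\lambda\|\divv\uu_0\|_2^2\le\ln\lambda$. It can therefore hold as $\lambda\to\infty$ only if $\uu_0=\mathcal P\uu_0$, and so Theorem \ref{t2} contains \cite[Theorem 1.2]{WWZ}. That $\divv\uu_0$ may be arbitrary is already known from \cite{LL}, where the threshold is stated without an explicit value.
\end{remark}

\subsection{Strategy of the proof}

Assume that $\rho\le2\hrho$, and let $N=\|\sqrt\rho\,\du\|_2^2+\|\nabla\uu\|_2^2$. We construct functionals $E$ and $B$, with leading parts $\nu^{-1}\|F\|_2^2+\mu\|\omega\|_2^2$ and $\frac12\|\sqrt\rho\,\du\|_2^2$, such that
\[
E'+N\lesssim\|\nabla\uu\|_2^2\,E,\qquad B'+c\|\nabla\du\|_2^2\lesssim EN,
\]
uniformly in $\lambda$. The first inequality is linear, with a coefficient that is integrable by the energy identity. It makes the right side of the second one integrable. The resulting bound on $F$, inserted in the equation $\nu\dot\rho/\rho=-p-F$, improves the assumed bound on $\rho$.

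Much of this scheme is borrowed. The two levels of estimates are Hoff's \cite{H95}. Testing with $\du$ and using compensation in $\int F\det\nabla\uu$ follows \cite{HL,LZ,LX1}, and the reflection that permits this in $\Omega$ is in \cite{LL}. Time weights are used against a large $\divv\uu_0$ in \cite{LX1,LL}. The proof becomes short for three reasons.

\emph{The pressure needs no space-time estimate.} To integrate $\|\nabla\uu\|_4^4$ over $(0,\infty)$ one usually writes $\nu d=F+p$, and then has to integrate a power of $p$ in space and time; see \cite{WWZ,LZ,LX1}. We use only that $p$ is bounded. This gives the pointwise inequality $d^4\lesssim(F/\nu)^4+d^2$, whose last term is part of the energy dissipation.

\emph{The second estimate is one identity.} We differentiate the weak formulation, written in terms of $F$ and $\omega$, along the flow. The one term that resists a direct bound uniform in $\lambda$ is $\int\dot F\det\nabla\uu$. As in \cite{WWZ} we move the time derivative off $F$, but we leave $\uu$ undecomposed and keep the derivative material. The classical conservation law for a Jacobian then produces only a multiple of a term that is already present. One boundary integral has no sign, and it too is a Jacobian.

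\emph{One weight covers all times.} With $\tau=\max\{\sigma,(1+M)^{-1}\}$, each estimate is proved once, for the initial layer and for large times together. The density bound then follows from Young's inequality.

The only compensation estimate needed is Wente's inequality, which has an elementary proof. Section \ref{s2} contains it, together with the other standard tools and the local theory. Section \ref{s3} is the core of the paper. Sections \ref{s4} and \ref{s5} carry out the two limits.

\section{Preliminaries}\label{s2}
\subsection{Auxiliary results and inequalities}

The \emph{reflection} of a vector field on $\Omega$ is its extension to $\R^2$ with first component even and second component odd in $x_2$. It maps $V$ into $H^1(\R^2)$. Scalars are extended evenly unless we say otherwise. In this way the Gagliardo--Nirenberg inequalities
\begin{equation}\label{gn}
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2,\qquad \|f\|_\infty^2\le C\|f\|_4\|\nabla f\|_4
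\end{equation}
pass from $\R^2$ to $\Omega$. Since $\trho\|f\|_2^2\le\|\sqrt\rho f\|_2^2+\|\rho-\trho\|_2\|f\|_4^2$, the first of them gives
\begin{equation}\label{poin}
\|f\|_2^2\le C\big(\|\sqrt\rho f\|_2^2+\|\rho-\trho\|_2^2\|\nabla f\|_2^2\big),\qquad f\in H^1.
\end{equation}

Let $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, and define the symmetric bilinear form
\[
J(\uu,\vv)\triangleq\{u^1,v^2\}+\{v^1,u^2\}=\divv\uu\divv\vv-\partial_iu^j\partial_jv^i.
\]
Then $J(\uu,\uu)=2\det\nabla\uu$ and $J(\uu,\uu^\perp)=0$. The product rule gives
\begin{gather}
\divv(\uu\cdot\nabla\vv)=\divv(\uu\divv\vv)-J(\uu,\vv),\qquad
\curl(\uu\cdot\nabla\vv)=\divv(\uu\curl\vv)+J(\uu,\vv^\perp),\label{comm}\\
\partial_tJ(\uu,\uu)+\divv\big(\uu\,J(\uu,\uu)\big)=2J(\uu,\du).\label{jac}
\end{gather}
The second formula in \eqref{comm} is the first one applied to $\vv^\perp$. Formula \eqref{jac} is the case $(f,g)=(u^1,u^2)$ of $\partial_t\{f,g\}+\divv(\uu\{f,g\})=\{\dot f,g\}+\{f,\dot g\}$. We also use Green's formulas
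\begin{equation}\label{green}
\int(f\curl\ps+\nabla^\perp f\cdot\ps)=\int_\Gamma f\psi^1,\qquad \int\{f,g\}=\int_\Gamma f\,\partial_1g.
\end{equation}

The next lemma is Wente's inequality \cite{We}. Its half-plane form is obtained in \cite{LL} from Hardy--BMO duality. We use a familiar null form argument instead.

\begin{lemma}\label{lwente}
If $f\in H^1$, $\uu\in V\cap W^{1,4}$ and $\vv\in V$, then
$\big|\int fJ(\uu,\vv)\big|\le C\|\nabla f\|_2\|\nabla\uu\|_2\|\nabla\vv\|_2$.
\end{lemma}

\begin{proof}
After reflection the integrand is even in $x_2$. By density it is enough to bound $\int_{\R^2}f\{g,h\}$ for Schwartz functions. The symbol $|\xi_1\eta_2-\xi_2\eta_1|$ is at most the product of any two of $|\xi|$, $|\eta|$, $|\xi+\eta|$, and hence at most $(|\xi||\eta||\xi+\eta|)^{2/3}$. Let $f_*$ have Fourier transform $|\xi|^{2/3}|\hat f|$, and define $g_*,h_*$ likewise. H\"older's inequality and the embedding $\dot H^{1/3}(\R^2)\subset L^3(\R^2)$ give
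\[
\Big|\int_{\R^2}f\{g,h\}\Big|\le C\int_{\R^2}f_*g_*h_*\le C\|\nabla f\|_{L^2(\R^2)}\|\nabla g\|_{L^2(\R^2)}\|\nabla h\|_{L^2(\R^2)}.\qedhere
\]
\end{proof}

For the passages to the limit we need the renormalization property of DiPerna and Lions.

\begin{lemma}\label{lren}
Let $\uu\in L^2(0,T;V)$. Let $\rho\ge0$ be bounded and satisfy \eqref{w1}, with $\rho-\trho$ weakly continuous from $[0,T]$ to $L^2$. Then, for $b\in C^1([0,\infty))$ and for $b(s)=s\ln s$,
\begin{equation}\label{ren}
b(\rho)_t+\divv(b(\rho)\uu)+\big(\rho b'(\rho)-b(\rho)\big)d=0
\end{equation}
holds in the same integral sense as \eqref{w1}. Moreover $\rho-\trho\in C([0,T];L^2)$, and
\begin{equation}\label{l2}
\|\rho(t)-\trho\|_2^2=\|\rho(0)-\trho\|_2^2-\int_0^t\!\!\int(\rho^2-\trho^2)d.
\end{equation}
\end{lemma}

\begin{proof}
The reflected pair solves the continuity equation on $\R^2$. By the commutator lemma \cite[Lemma II.1]{DL}, the spatial mollifications of $\rho$ satisfy $\partial_t\rho_\epsilon+\divv(\rho_\epsilon\uu)\to0$ in $L^1(0,T;L^1_\loc(\R^2))$. Multiplying by $b'(\rho_\epsilon)\phi$ and letting $\epsilon\to0$ gives \eqref{ren} for $b\in C^1$. The function $s\ln s$ is reached through $(s+\epsilon)\ln(s+\epsilon)$. Now take $b=(s-\trho)^2$ and a cutoff $\phi=\varphi(\xx/R)$, and let $R\to\infty$. This gives \eqref{l2}, which upgrades weak continuity to strong continuity.
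\end{proof}

\subsection{Uniform estimates for $F$, $\omega$ and $\nabla\uu$}

\begin{lemma}\label{lell}
Let $q\in\{2,4\}$ and $\uu\in V$. Then
\begin{equation}\label{dc}
\|\nabla\uu\|_q\le C(\|d\|_q+\|\omega\|_q),\qquad \|\nabla^2\uu\|_q\le C(\|\nabla d\|_q+\|\nabla\omega\|_q).
\end{equation}
Suppose also that $F$ and $\bg$ are any functions in $L^2$ such that
\begin{equation}\label{ell0}
\int\big(\bg\cdot\ps+F\divv\ps+\mu\omega\curl\ps\big)+\mu\int_\Gamma u^1\psi^1=0\qquad\text{for all }\ps\in V.
\end{equation}
Then $F,\omega\in H^1$, $\omega=-u^1$ on $\Gamma$, and
\begin{equation}\label{ell}
\|\nabla F\|_q+\|\nabla\omega\|_q\le C(\|\bg\|_q+\|\nabla\uu\|_q).
\end{equation}
The constants depend only on $\mu$.
\end{lemma}

\begin{proof}
The first bound in \eqref{dc} follows by reflection from the $L^q$ boundedness of the Riesz transforms. Applied to difference quotients in $x_1$, it controls $\nabla\partial_1\uu$. Then $\partial_2^2\uu$ is read off from $\partial_2d$ and $\partial_2\omega$.

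Put $\zeta=\omega+u^1$ and $\bg_1=\bg+\mu\nabla^\perp u^1$. By \eqref{green}, identity \eqref{ell0} says that $\int(\bg_1\cdot\ps+F\divv\ps+\mu\zeta\curl\ps)=0$ on $V$. Extend $F$ evenly and $\zeta$ oddly, and reflect $\bg_1$. Then $\nabla F+\mu\nabla^\perp\zeta=\bg_1$ in $\mathcal D'(\R^2)$, because only the reflection-symmetric part of a test field contributes, and that part lies in $V$. Thus $\nabla F$ and $\mu\nabla\zeta$ are double Riesz transforms of $\bg_1$, which proves \eqref{ell}. Being odd and in $H^1(\R^2)$, the function $\zeta$ vanishes on $\Gamma$.
\end{proof}

\subsection{Strong solutions}

Call the data \emph{regular} if $\inf\rho_0>0$, $\rho_0-\trho\in H^1\cap W^{1,4}$, and $\uu_0\in H^2$ satisfies \eqref{bc}. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{ns}--\eqref{ic} with
\[
\inf\rho>0,\quad \rho-\trho\in L^\infty(0,T;H^1\cap W^{1,4}),\quad \uu\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,4})\cap H^1(0,T;V).
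\]
For such a solution $\rho_t\in L^\infty(0,T;L^2\cap L^4)$, $\rho\in C([0,T];L^\infty)$, and $F,\omega\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Since $\Gamma$ is flat, $\du\in L^2(0,T;V)$. The momentum equation reads $\rho\du=\nabla F+\mu\nabla^\perp\omega$, with $\omega=-u^1$ on $\Gamma$. Equivalently,
\begin{equation}\label{W}
\int\big(\rho\du\cdot\ps+F\divv\ps+\mu\omega\curl\ps\big)+\mu\int_\Gamma u^1\psi^1=0\qquad\text{for all }\ps\in V.
\end{equation}

The following lemma is standard; compare \cite{CCK} for existence and \cite{HLX} for continuation. It involves no uniformity in $\lambda$. We include a proof to cover the present domain and boundary condition. We shall use the function $\chi=\frac12(1+e^{-2x_2})$. For $\mathbf U=\chi\uu$, condition \eqref{bc} becomes $U^2=\partial_2U^1=0$ on $\Gamma$.

\begin{lemma}\label{lloc}
For regular data there are $T^*\in(0,\infty]$ and a pair $(\rho,\uu)$ that is a strong solution on $[0,T]$ for each $T<T^*$. If $T^*<\infty$, then
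\begin{equation}\label{blow}
\operatorname*{ess\,sup}_{T^*/2<t<T^*}\big(\|\rho\|_\infty+\|\uu\|_{H^1}+\|\sqrt\rho\,\du\|_2\big)+\int_{T^*/2}^{T^*}\|\du\|_{H^1}^2\dd t=\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=L^2\cap L^4$ and $\Lambda(t)=\|\rho-\trho\|_{H^1\cap W^{1,4}}+\|1/\rho\|_\infty+\|\uu\|_{H^2}$. For a field $\vv\in L^2(0,T;V\cap H^2\cap W^{2,4})$, the equation $\rho_t+\divv(\rho\vv)=0$ is uniquely solved by characteristics, and
\begin{equation}\label{tr}
\ddt\|\nabla\rho\|_Y\le C\|\nabla\vv\|_\infty\|\nabla\rho\|_Y+\|\rho\|_\infty\|\nabla\divv\vv\|_Y.
\end{equation}

\emph{Existence.} Here $C$ depends only on the coefficients and on an upper bound for $\Lambda(0)$. Let $R\ge1$ and $T=R^{-6}$. Let $\mathcal B$ be the set of $\vv\in H^1(0,T;V)\cap L^2(0,T;H^2\cap W^{2,4})$ with
\[
\|\vv(0)\|_{H^2}\le\Lambda(0),\qquad [\vv]^2\triangleq\int_0^T\big(\|\vv_t\|_{H^1}^2+\|\nabla^2\vv\|_Y^2\big)\dd t\le R^2.
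\]
This set is nonempty, convex and weakly compact. Given $\vv\in\mathcal B$, let $\rho$ solve the continuity equation with velocity $\vv$ and datum $\rho_0$. Since $R\sqrt T\le1$, the quantities $\|\vv\|_{H^1}$, $\|\rho^{\pm1}\|_\infty$, $\|\nabla\rho\|_Y$ and $\|\rho_t\|_2$ are at most $C$ on $[0,T]$. Put $\ff=-\rho\vv\cdot\nabla\vv-\nabla P(\rho)$ and $g=1+\|\nabla^2\vv\|_2^{3/4}$. Then $\int_0^Tg^2\dd t\le C$. Using $\|\nabla\vv\|_4+\|\nabla\vv\|_8\le Cg$, we find
\[
\|\ff(0)\|_2\le C,\qquad\|\ff\|_Y\le Cg,\qquad |\langle\ff_t,\ps\rangle|\le Cg\|\ps\|_{H^1}+C\|\vv_t\|_{H^1}\|\ps\|_4\quad(\ps\in V).
\]
Consider the linear problem for $\uu$ given by \eqref{ell0} with $F=\nu\divv\uu$, $\bg=\rho\uu_t-\ff$ and $\uu(0)=\uu_0$. Testing with $\uu_t$ shows uniqueness. For existence, use Galerkin subspaces of $V$ that contain $\uu_0$. As $\uu_0$ satisfies \eqref{bc}, we have $\|\uu_t(0)\|_2\le C$. Differentiate in time, test with $\uu_t$, and use \eqref{gn}, \eqref{dc} and Young's inequality:
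\[
\ddt\|\sqrt\rho\,\uu_t\|_2^2+C^{-1}\|\nabla\uu_t\|_2^2\le Cg^2+R^{-2}\|\vv_t\|_{H^1}^2+CR^4\|\uu_t\|_2^2.
\]
So there is a solution with $\sup_t\|\uu_t\|_2^2+\int_0^T\|\uu_t\|_{H^1}^2\dd t\le C$. By Lemma \ref{lell} it satisfies \eqref{bc}, and $[\uu]\le C$ with $C$ independent of $R$. For $R\ge C$ the map $\vv\mapsto\uu$ therefore preserves $\mathcal B$.

This map is weakly continuous. Indeed, along a subsequence of a weakly convergent sequence in $\mathcal B$, the fields $\vv$ converge in $L^2(0,T;H^1_\loc)$ and the densities converge locally uniformly. The two linear problems pass to the limit, and their solutions are unique. The Schauder--Tychonoff theorem gives a fixed point. It satisfies $\|\nabla^2\uu\|_2\le C(1+\|\nabla^2\uu\|_2^{3/4})$ by Lemma \ref{lell}, so it is a strong solution. Repeating the construction from the endpoint, we reach a time $T^*$ such that either $T^*=\infty$ or $\Lambda$ is unbounded near $T^*$.

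\emph{Continuation.} Suppose that $T^*$ and the quantity in \eqref{blow} are both finite. We work on $(T^*/2,T^*)$, with constants depending on the solution. Put $h=e+\|\du\|_{H^1}\in L^2(T^*/2,T^*)$ and $y=e+\|\nabla\rho\|_Y$. By \eqref{l2}, $\|\rho-\trho\|_2\le C$. Lemma \ref{lell} then gives, in turn,
\[
\|(F,\omega)\|_{H^1}+\|\uu\|_{W^{1,4}}\le C,\quad \|(F,\omega)\|_{W^{1,4}}\le Ch,\quad \|\uu\|_{H^2}\le Cy,\quad \|\uu\|_{W^{2,4}}\le C(h+y).
\]
In particular $\|d\|_\infty+\|\omega\|_\infty\le Ch$, so $\rho$ stays bounded below. On $\R^2$ we have the Beale--Kato--Majda inequality \cite{BKM}
\[
\|\nabla\mathbf U\|_\infty\le C\|\nabla\mathbf U\|_2+Cm\big(\|\divv\mathbf U\|_\infty+\|\curl\mathbf U\|_\infty\big)+C2^{-m/2}\|\nabla^2\mathbf U\|_4,\qquad m\ge1,
\]
whose three terms bound the frequencies below $1$, between $1$ and $2^m$, and above $2^m$. Apply it to the reflection of $\chi\uu$, which lies in $W^{2,4}(\R^2)$, with $2^{m/2}=h+y$. This gives $\|\nabla\uu\|_\infty\le Ch\ln(h+y)$. Now \eqref{tr} yields $y'\le Ch^2y\ln y$. Hence $y$ and $\Lambda$ are bounded, a contradiction.
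\end{proof}

\section{\textit{A priori} estimates}\label{s3}

In this section $(\rho,\uu)$ is a strong solution on $[0,T]$ whose data satisfy \eqref{h1} and \eqref{h2}. We assume throughout that
\begin{equation}\label{boot}
\nu\ge1,\qquad \rho\le2\hrho\quad\text{on }\Omega\times[0,T].
\end{equation}
The letters $C,c$ denote positive constants depending only on $\trho,\hrho,a,\gamma,\mu$, and $K$ denotes a constant of the form $e^{C(1+C_0)}$. None of them depends on $\lambda$, $M$, $T$ or $\inf\rho$.

\begin{proposition}\label{prop}
There is $D_1=D_1(\trho,\hrho,a,\gamma,\mu)>0$ such that, if \eqref{boot} holds and $\lambda\ge e^{D_1(1+C_0)}(1+M)^{1/5}$, then $\rho\le\frac74\hrho$ on $\Omega\times[0,T]$.
\end{proposition}

The proof follows four lemmas. The first is the energy identity.

\begin{lemma}\label{l0}
For $0\le t\le T$,
\begin{equation}\label{en}
\int\Big(\frac12\rho|\uu|^2+G(\rho)\Big)(t)+\int_0^t\Big(\nu\|d\|_2^2+\mu\|\omega\|_2^2+\mu\int_\Gamma|\uu|^2\Big)\dd s=C_0.
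\end{equation}
In particular $\|p\|_2^2+\|\rho-\trho\|_2^2+\int_0^T\|\nabla\uu\|_2^2\dd t\le CC_0$.
\end{lemma}

\begin{proof}
Take $\ps=\uu$ in \eqref{W}. Since $\rho G'-G=p$, we have $\ddt\int G(\rho)=-\int pd$. The last assertion uses \eqref{dc}.
\end{proof}

Let $k=k(\rho)=\gamma P-p=(\gamma-1)P+P(\trho)$, so that $0<k\le\bar k\triangleq k(2\hrho)$. Define $G_1$ like $G$, with an additional factor $k(s)$ under the integral. Then
\begin{equation}\label{G1}
0\le\int G_1(\rho)\le\bar kC_0,\qquad \ddt\int G_1(\rho)=-\int kpd.
\end{equation}
We set
\begin{align*}
E&\triangleq\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2+\mu\int_\Gamma|\uu|^2+1+C_0+\frac2\nu\Big(\bar kC_0-\int G_1(\rho)\Big),\\
N&\triangleq\|\sqrt\rho\,\du\|_2^2+\|\nabla\uu\|_2^2,\qquad \tau\triangleq\max\{\sigma,(1+M)^{-1}\}.
\end{align*}
The last term of $E$ lies between $0$ and $CC_0$. The following bounds hold at each fixed time and will control all error terms.

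\begin{lemma}\label{lfix}
We have
\begin{gather}
\|\nabla\uu\|_2^2\le CE,\qquad \|\nabla F\|_2^2+\|\nabla\omega\|_2^2\le CN,\label{f2}\\
\nu^{-1}\|F\|_4^4+\|\nabla\uu\|_4^4\le CEN,\qquad \|\uu\|_4^4\le KEN.\label{f4}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lell}, \eqref{W} and $\nu d=F+p$ give \eqref{f2}. By \eqref{gn} it follows that $\nu^{-1}\|F\|_4^4+\|\omega\|_4^4\le CEN$. Since $|d-F/\nu|=|p|/\nu\le C$, at each point either $|d|\le2|F|/\nu$ or $|d|\le2C$. Hence
\[
d^4\le16\nu^{-4}F^4+Cd^2.
\]
Thus $\|d\|_4^4\le CEN$, and \eqref{dc} gives the bound on $\|\nabla\uu\|_4$. Finally $\|\uu\|_2^2\le KE$ by \eqref{poin}, and \eqref{gn} gives the bound on $\|\uu\|_4$.
\end{proof}

Both differential estimates start from \eqref{comm} with $\vv=\uu$. Since $\dot p=-\gamma Pd$, it gives
\begin{equation}\label{dw}
\divv\du=\theta-J(\uu,\uu),\qquad \curl\du=\dot\omega+\omega d,\qquad\text{where}\quad \theta\triangleq\dot d+d^2=\frac{\dot F+(F-k)d}{\nu}.
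\end{equation}

\begin{lemma}\label{l1}
We have
\begin{equation}\label{e1}
\sup_{[0,T]}\tau E+\int_0^T\big(\tau N+\tau^2EN\big)\dd t\le K.
\end{equation}
\end{lemma}

\begin{proof}
Take $\ps=\du$ in \eqref{W} and insert \eqref{dw}. For $f=F$ and $f=\omega$, use
\[
\int f(\dot f+fd)=\frac12\ddt\int f^2+\frac12\int f^2d.
\]
The boundary term equals $\frac\mu2\ddt\int_\Gamma|\uu|^2$, because $\int_\Gamma(u^1)^2\partial_1u^1=0$. By \eqref{G1},
$\nu^{-1}\int kFd=\int kd^2+\nu^{-1}\ddt\int G_1(\rho)$. We arrive at the first identity:
\begin{equation}\label{id1}
\frac12E'+\|\sqrt\rho\,\du\|_2^2=\int FJ(\uu,\uu)-\frac12\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)d+\int kd^2.
\end{equation}
By Lemmas \ref{lwente} and \ref{lfix}, each term on the right is at most $C(EN)^{1/2}\|\nabla\uu\|_2$. As $E\ge1$, it follows that
\[
E'+N\le C\|\nabla\uu\|_2^2E,\qquad\text{and hence}\qquad (\tau E)'+\tau N\le C\|\nabla\uu\|_2^2\,\tau E+\mathbf 1_{\{t<1\}}E.
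\]
By \eqref{h2}, \eqref{poin} and the trace inequality, $\tau(0)E(0)\le C(1+C_0)$. By \eqref{en}, $\int_0^{\min\{1,T\}}E\dd t\le C(1+C_0)$. Gronwall's inequality and Lemma \ref{l0} now bound $\sup\tau E$ and $\int_0^T\tau N\dd t$ by $K$. The product of these two bounds controls the remaining term.
\end{proof}

\begin{lemma}\label{lsecond}
We have
\begin{equation}\label{e2}
\sup_{[0,T]}\sigma\tau\|\sqrt\rho\,\du\|_2^2+\int_0^T\sigma\tau\|\du\|_{H^1}^2\dd t\le K.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W}, $(\rho\du)_t\in L^2(0,T;V^*)$. Let $\ps\in V$ be smooth with bounded support. Then $\uu\cdot\nabla\ps\in V$. Differentiate \eqref{W} in time, and subtract \eqref{W} tested with $\uu\cdot\nabla\ps$. By \eqref{comm},
\begin{multline}\label{Wd}
\langle(\rho\du)_t,\ps\rangle-\int\rho\du\cdot(\uu\cdot\nabla\ps)+\int\big(\dot F\divv\ps+\mu\dot\omega\curl\ps\big)+\mu\int_\Gamma\dot u^1\psi^1\\
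=-\int FJ(\uu,\ps)+\mu\int\omega J(\uu,\ps^\perp)-\mu\int u^1\{\psi^1,u^1\}.
\end{multline}
Here the boundary terms were rewritten by means of \eqref{green}:
\[
\int_\Gamma\big(u^1_t\psi^1-(u^1)^2\partial_1\psi^1\big)=\int_\Gamma\big(\dot u^1+u^1\partial_1u^1\big)\psi^1=\int_\Gamma\dot u^1\psi^1+\int u^1\{\psi^1,u^1\}.
\]
For almost every $t$, all terms of \eqref{Wd} are continuous in $\ps\in V$, so we may take $\ps=\du$. The first two terms then add up to
\[
\langle(\rho\du)_t,\du\rangle-\frac12\int\rho_t|\du|^2=\frac12\ddt\|\sqrt\rho\,\du\|_2^2.
\]
This is the usual chain rule for $\sqrt\rho\,\du\in L^2(0,T;V)\cap H^1(0,T;V^*)$; note that multiplication by $\rho^{\pm1/2}$ is bounded on $V$. Next, \eqref{dw} and \eqref{jac} give
\[
\int\dot F\divv\du=\int\dot F\theta-\int\dot FJ(\uu,\uu)=\nu\|\theta\|_2^2-\int(F-k)\theta d-\ddt\int FJ(\uu,\uu)+2\int FJ(\uu,\du).
\]
With $B\triangleq\frac12\|\sqrt\rho\,\du\|_2^2-\int FJ(\uu,\uu)$, we obtain the second identity:
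\begin{multline}\label{id2}
B'+\nu\|\theta\|_2^2+\mu\|\curl\du\|_2^2+\mu\int_\Gamma|\du|^2\\
=\int(F-k)\theta d-3\int FJ(\uu,\du)+\mu\int\Big(\omega d\curl\du+\omega J(\uu,\du^\perp)-u^1\{\dot u^1,u^1\}\Big).
\end{multline}
By Lemma \ref{lfix}, the first integral on the right is at most
\[
\frac\nu2\|\theta\|_2^2+\frac C\nu\big(\|F\|_4^2\|d\|_4^2+\|d\|_2^2\big)\le\frac\nu2\|\theta\|_2^2+CEN.
\]
By Lemmas \ref{lwente} and \ref{lfix}, the other two are at most
\[
C\big(\|\nabla F\|_2\|\nabla\uu\|_2+\|\nabla\uu\|_4^2+\|\uu\|_4\|\nabla\uu\|_4\big)\|\nabla\du\|_2\le K(EN)^{1/2}\|\nabla\du\|_2.
\]
Also $\|\nabla\du\|_2^2\le C(\|\theta\|_2^2+\|\curl\du\|_2^2+EN)$, by \eqref{dc}, \eqref{dw} and \eqref{f4}. Therefore
\begin{equation}\label{Bineq}
B'+c\|\nabla\du\|_2^2\le KEN.
\end{equation}

The correction term in $B$ satisfies
\begin{equation}\label{corr}
\Big|\int FJ(\uu,\uu)\Big|\le CN^{1/2}\|\nabla\uu\|_2^2\le\frac14\|\sqrt\rho\,\du\|_2^2+CE\|\nabla\uu\|_2^2,
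\end{equation}
so $\int_0^T\tau|B|\dd t\le K$ by Lemmas \ref{l0} and \ref{l1}. Multiply \eqref{Bineq} by $\sigma\tau$ and integrate. Since $\sigma\tau\le\tau^2$ and $0\le(\sigma\tau)'\le2\tau$, we get
\[
\sigma\tau B(t)+c\int_0^t\sigma\tau\|\nabla\du\|_2^2\dd s\le K.
\]
By \eqref{corr}, \eqref{f2} and \eqref{e1}, $\sigma\tau B\ge\frac14\sigma\tau\|\sqrt\rho\,\du\|_2^2-K$. This proves \eqref{e2}, the $L^2$ norm of $\du$ being supplied by \eqref{poin} and \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\delta=P(\frac32\hrho)-P(\trho)>0$ and $h=\tau^2EN+\sigma\tau\|\du\|_{H^1}^2$. By \eqref{e1} and \eqref{e2}, $\int_0^Th\dd t\le K$. By \eqref{f4} and \eqref{ell},
\[
\|F\|_4\le C\nu^{1/4}\tau^{-1/2}h^{1/4},\qquad \|\nabla F\|_4\le C(\sigma\tau)^{-1/2}\big(h^{1/2}+h^{1/4}\big).
\]
Since $\sigma,\tau\le1\le\nu$, \eqref{gn} and Young's inequality give
\[
\|F\|_\infty\le C\nu^{1/8}\sigma^{-1/4}\tau^{-1/2}\big(h^{3/8}+h^{1/4}\big)\le\delta\sigma^{-2/5}\tau^{-4/5}+C\nu^{1/2}h.
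\]
The first term on the right equals $\delta$ for $t\ge1$. Hence
\[
I\triangleq\int_0^T\big(\|F\|_\infty-\delta\big)_+\dd t\le\delta\int_0^1t^{-2/5}\tau^{-4/5}\dd t+K\nu^{1/2}\le C(1+M)^{1/5}+K\nu^{1/2}.
\]
The field $\uu\in L^2(0,T;W^{1,\infty})$ is tangent to $\Gamma$, so its flow preserves $\overline\Omega$. Along a particle path, as long as $\rho\ge\frac32\hrho$,
\[
\nu\ddt\ln\rho=-p-F\le\|F\|_\infty-\delta.
\]
Every path starts with $\rho\le\hrho$. Integrating from the last time at which $\rho=\frac32\hrho$, we find $\rho\le\frac32\hrho\,e^{I/\nu}$. Finally,
\[
I/\nu\le Ce^{-D_1}+e^{(C-D_1/2)(1+C_0)}\le\ln\tfrac76
\]
if $D_1$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Set $D=2D_1+1$.

\medskip\noindent\emph{Step 1: approximate solutions.}
Let $j_n$ be a nonnegative radial mollifier of width $1/n$. Using the extensions of Section \ref{s2}, define on $\Omega$
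\[
\rho_0^n=j_n*\max\{\rho_0,\trho/n\},\qquad \uu_0^n=\chi^{-1}\,j_n*(\chi\uu_0).
\]
Mollification preserves parity, so $\uu_0^n$ satisfies \eqref{bc} and these data are regular. Moreover $\rho_0^n\le\hrho$, $\|\rho_0^n-\rho_0\|_2\to0$ and $\uu_0^n\to\uu_0$ in $H^1$. For large $n$ their energy is at most $C_0+1$, and \eqref{h2} holds with $M+1$ in place of $M$. By \eqref{lam}, Proposition \ref{prop} applies to the solution $(\rho^n,\uu^n)$ of Lemma \ref{lloc}. Since $\|\rho^n(t)\|_\infty$ is continuous, $\rho^n\le\frac74\hrho$ on $[0,T^*)$. Now \eqref{e1}, \eqref{e2} and \eqref{poin} exclude \eqref{blow}. So $T^*=\infty$, and the estimates of Section \ref{s3} hold on $[0,\infty)$.

\medskip\noindent\emph{Step 2: compactness.}
By \eqref{en}, \eqref{f4}, \eqref{e1}, \eqref{e2} and $\uu_t=\du-\uu\cdot\nabla\uu$, the approximate solutions satisfy
\begin{equation}\label{unif}
\begin{gathered}
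\sup_{t\ge0}\big(\|\rho-\trho\|_2^2+\|\sqrt\rho\,\uu\|_2^2\big)+\int_0^\infty\big(\|\nabla\uu\|_2^2+\nu\|d\|_2^2\big)\dd t\le C(1+C_0),\\
\|\uu\|_{L^\infty(s,T;W^{1,4})}+\|\uu_t\|_{L^2(s,T;L^2)}\le C(s,T,C_0)\qquad(0<s<T).
\end{gathered}
\end{equation}
Because $\tau\ge\sigma$, these bounds do not depend on $n$, $\lambda$ or $M$. By \eqref{poin}, $\uu^n$ is bounded in $L^2(0,T;V)$. By \eqref{w1}, $\rho^n-\trho$ is Lipschitz in time with values in $(H^1)^*$, uniformly in $n$. The Aubin--Lions lemma \cite[Corollary 4]{Si} and the Arzel\`a--Ascoli theorem give a subsequence such that, for all $T$,
\begin{equation}\label{conv}
\begin{gathered}
\uu^n\to\uu\ \text{ locally uniformly in }\overline\Omega\times(0,\infty)\text{ and weakly in }L^2(0,T;V),\\
\rho^n-\trho\to\rho-\trho\ \text{ in }C([0,T];L^2_{\mathrm{weak}}).
\end{gathered}
\end{equation}
Put $\uu(0)=\uu_0$. For each $t\ge0$, the products $\rho^n\uu^n$ and $\rho^n\uu^n\otimes\uu^n$ converge weakly in $L^1_\loc(\overline\Omega)$ to $\rho\uu$ and $\rho\uu\otimes\uu$, with bounds uniform in $t$. We may thus pass to the limit in \eqref{w1}, and in every term of \eqref{w2} except the pressure. The limit satisfies \eqref{unif} and $0\le\rho\le2\hrho$, and Lemma \ref{lren} applies to it.

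\medskip\noindent\emph{Step 3: strong convergence of the density.}
We use the argument of Lions \cite{Li}, which is short here because $F^n$ is bounded in $L^2(0,T;H^1)$. Denote weak limits along a further subsequence by bars, so that $\overline F=\nu d-\overline p$. Since $\rho^n\to\rho$ in $C([0,T];H^{-1}_\loc)$, we have $\overline{\rho F}=\rho\overline F$. As $P$ is increasing,
\[
\nu\big(\overline{\rho d}-\rho d\big)=\overline{\rho p}-\rho\,\overline p\ge0.
\]
Let $b(s)=s\ln(s/\trho)-s+\trho$, so that $sb'-b=s-\trho$. Put $\Theta=\overline{b(\rho)}-b(\rho)\in L^\infty(0,T;L^2)$. Since $b''\ge1/(2\hrho)$ on $(0,2\hrho]$, we have $0\le\overline{\rho^2}-\rho^2\le4\hrho\,\Theta$. Subtract \eqref{ren} for $\rho$ from the limit of \eqref{ren} for $\rho^n$. Use the test function $(T-t)\varphi(\xx/R)$, where $\varphi\ge0$ is a cutoff equal to $1$ near the origin. The initial terms cancel, and we obtain
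\[
\int_0^T\!\!\int\Theta\,\varphi(\xx/R)\le\frac{CT}R\int_0^T\|\Theta\|_2\|\uu\|_2\dd t\longrightarrow0\qquad(R\to\infty).
\]
Hence $\Theta=0$, and $\rho^n\to\rho$ in $L^2_\loc(\overline\Omega\times[0,\infty))$. This identifies the pressure and proves \eqref{w2}.

\medskip\noindent\emph{Step 4: regularity.}
By \eqref{conv} and \eqref{e2}, $\du^n\rightharpoonup\du$ in $L^2(s,T;H^1)$ for $0<s<T$. By Step 3, $\sqrt{\rho^n}\,\du^n$ and $F^n$ converge to $\sqrt\rho\,\du$ and $F$ as distributions. Since $\tau\ge(2+M)^{-1}$, the bounds \eqref{f2}, \eqref{e1}, \eqref{e2} and \eqref{poin} pass to the limit and give the integrability of $\uu$, $\nabla F$ and $\du$ claimed in \eqref{reg}. They also give $\nabla\omega\in L^2(\Omega\times(0,\infty))$. The field $\mathcal P\uu$ is the whole-plane projection of the reflection of $\uu$. So it lies in $V$, is divergence-free and has curl $\omega$. By \eqref{dc}, $\|\nabla^2\mathcal P\uu\|_2\le C\|\nabla\omega\|_2$.

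Only the continuity in time is left. Lemma \ref{lren} gives $\rho-\trho\in C([0,\infty);L^2)$. Let $C'$ denote constants that may depend on the data. For fixed $s\ge0$ the approximate solutions satisfy
\[
\frac12\ddt\int\rho|\uu-\uu(s)|^2=\int\rho\,(\uu-\uu(s))\cdot\big(\du-\uu\cdot\nabla\uu(s)\big)\le C'\big(1+\|\sqrt\rho\,\du\|_2\big).
\]
Thus $\int\rho(t)|\uu(t)-\uu(s)|^2\le C'(t-s)^{1/2}$ for $s\le t\le s+1$. By \eqref{conv} this also holds for the limit. Consequently
\[
\|(\sqrt\rho\,\uu)(t)-(\sqrt\rho\,\uu)(s)\|_2\le C'(t-s)^{1/4}+\|\rho(t)-\rho(s)\|_2^{1/2}\|\uu(s)\|_4.
\]
So $\sqrt\rho\,\uu$, and with it $\rho\uu$, belongs to $C([0,\infty);L^2)$. All requirements of Definition \ref{d1} and \eqref{reg} are met. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

The solutions $(\rho^\lambda,\uu^\lambda)$ satisfy \eqref{unif} and $0\le\rho^\lambda\le2\hrho$ uniformly in $\lambda$. Step 2 above used only these bounds and the weak formulation. It therefore gives a subsequence converging to a pair $(\varrho,\vv)$ in the sense of \eqref{conv}. By \eqref{unif},
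\[
\|\divv\uu^\lambda\|_{L^2(\Omega\times(0,\infty))}=O(\lambda^{-1/2}),
\]
so $\divv\vv=0$. When $\divv\ps=0$, neither $P$ nor $\lambda$ appears in \eqref{w2}, and both \eqref{w1} and \eqref{w2} pass to the limit. The bounds in Definition \ref{d2} are inherited from \eqref{unif} and \eqref{conv}, and $\varrho-\trho\in C([0,\infty);L^2)$ by Lemma \ref{lren}.

Finally, apply \eqref{l2} to $\rho^\lambda$ and to $\varrho$. For every $t\ge0$,
\[
\|\rho^\lambda(t)-\trho\|_2^2=\|\rho_0-\trho\|_2^2+O\big((t/\lambda)^{1/2}\big)\longrightarrow\|\rho_0-\trho\|_2^2=\|\varrho(t)-\trho\|_2^2.
\]
Together with the weak convergence in \eqref{conv}, this gives $\|\rho^\lambda(t)-\varrho(t)\|_2\to0$. \qed

\end{document}
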